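\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{counting}[theorem]{Counting Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\II}{\mathrm{II}}
\title{Counting minimal two-spheres in manifolds with pinched curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a compact simply connected $n$-manifold, $n\ge4$, with a generic metric satisfying $1/2<K\le1$ contains at least $p_3(\lambda-n+2)$ minimal two-spheres of Morse index $\lambda$, where $p_3(k)$ counts the Schubert $k$-cells of $G_3(\R^{n+1})$. Moore and Ream state this for $n-2\le\lambda\le2n-5$. We obtain it for every $\lambda$, with imbedded spheres. Their main theorem assumes only a pointwise pinching condition. We prove that version only under the added assumption that no multiply covered sphere has index at most $\lambda$, and we identify a gap in their treatment of such spheres.
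\end{abstract}

\section{Introduction}

Let $M\subset\R^N$ be a compact connected Riemannian manifold of dimension $n\ge4$, and let $S^2$ be the unit sphere in $\R^3$. A \emph{minimal two-sphere} is a nonconstant critical point $f:S^2\to M$ of the energy
\[
E(f)=\frac12\int_{S^2}|df|^2\,dA .
\]
Such a map is a conformal branched minimal immersion whose area is $E(f)$. Its \emph{Morse index} is the index of $d^2E(f)$. The group $\mathcal G$ of conformal and anticonformal diffeomorphisms of $S^2$ preserves $E$, and spheres on different $\mathcal G$-orbits are \emph{geometrically distinct}. We call $f$ a \emph{multiple cover} if it is a branched cover of a minimal two-sphere of smaller area or a double cover of a projective plane, and \emph{simple} otherwise.

The metric is \emph{bumpy} if every simple minimal two-sphere is an immersion at which the null space of $d^2E$ is the six-dimensional tangent space to the $\mathcal G$-orbit. Generic metrics are bumpy by \cite[Theorem 5.1.1]{Mo2}, and we use genericity in no other way.

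Ballmann, Thorbergsson and Ziller \cite{BTZ} counted the short closed geodesics of a quarter-pinched manifold by means of the Grassmannian of great circles. Moore and Ream \cite{MR} treat the corresponding problem for two-spheres. Let $p_3(k)$ be the number of Schubert $k$-cells in $G_3(\R^{n+1})$. Our first result contains their Theorem 1.1, which concerns the range $n-2\le\lambda\le2n-5$.

\begin{theorem}\label{T:global}
Let $M$ be simply connected, with a bumpy metric whose sectional curvatures satisfy $1/2<K\le1$. For every $\lambda$ there are at least $p_3(\lambda-n+2)$ geometrically distinct imbedded minimal two-spheres of Morse index $\lambda$ and area less than $8\pi$. In all there are at least $\binom{n+1}3$.
\end{theorem}

A plane $\sigma\subset T_pM\otimes\mathbb C$ is \emph{half-isotropic} if it has a basis $v,w$ with $\langle v,v\rangle=\langle v,w\rangle=0$ for the complex bilinear extension of the metric. Its curvature is $K(\sigma)=\langle\mathcal R(v\wedge w),\bar v\wedge\bar w\rangle/|v\wedge w|^2$. Let $\hat\sigma$ be the real plane spanned by the real and imaginary parts of $v$. Main Theorem 1.3 of \cite{MR} asserts the bound $p_3(\lambda-n+2)$ for simple spheres, in the range $n-2\le\lambda\le2n-5$, for generic metrics on $S^n$ such that
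\begin{equation}\label{E:pinch}
K(\sigma)>\tfrac13K(\hat\sigma)>0\quad\text{for all half-isotropic }\sigma .
\end{equation}
We prove the following.

\begin{theorem}\label{T:pointwise}
Give $S^n$ a bumpy metric with $K(\sigma)>0$ for all half-isotropic $\sigma$, and let $n-2\le\lambda\le2n-5$. If no multiple cover has Morse index at most $\lambda$, then there are at least $p_3(\lambda-n+2)$ geometrically distinct simple minimal two-spheres of Morse index $\lambda$.
\end{theorem}

\emph{This falls short of Main Theorem 1.3 of \cite{MR}.} Our curvature hypothesis is weaker than \eqref{E:pinch}, but the hypothesis on multiple covers is additional, and it does not follow from \eqref{E:pinch} (Remark~\ref{R:ellipsoid}). We can neither prove nor disprove the unconditional statement. The argument for it in \cite{MR} relies on an incorrect assertion about equivariant cohomology (Remark~\ref{R:gap}).

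Both theorems come from one criterion. Degrees and cohomology are taken with $\mathbb Z_2$ coefficients throughout.

\begin{counting}\label{T:count}
Let $M$ have a bumpy metric, and let $\Psi:S^n\to M$ be a smooth $L$-Lipschitz map of degree one from the unit sphere. Fix $c>4\pi L^2$ and $\lambda\ge0$, and assume:
\begin{enumerate}
\item[(a)] no two minimal two-spheres, equal or not, have both total area at most $c$ and total Morse index at most $\lambda$;
\item[(b)] every minimal two-sphere of area at most $c$ and Morse index at most $\lambda$ is simple.
\end{enumerate}
Then there are at least $p_3(\lambda-n+2)$ geometrically distinct simple minimal two-spheres of Morse index $\lambda$ and area at most $c$.
\end{counting}

The main point in Theorem~\ref{T:global} is that $K>1/2$ yields such a map with $L^2<2$. We can then take $c<8\pi$, where (a) and (b) hold for reasons of area alone. No index estimate is needed, nor any study of branched covers. In the Counting Theorem, a single explicit cohomology class replaces the classification of minimal two-spheres in the round sphere, and local cohomology replaces equivariant transversality and the Morse--Witten complex.

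Moore \cite{Mo1} earlier obtained $\binom{n+1}3$ minimal two-spheres of small area under a stronger curvature hypothesis (see the account in \cite{MR}), and the plan of working below the first bubbling level is his. We take from \cite{MR} the use of $O(3)$-equivariant Morse theory for the Sacks--Uhlenbeck energy, the center of mass condition, and the use of index bounds against bubbling, which goes back to \cite{MM}. Balancing conditions are also used to control this energy for round targets in \cite{LMM,GZ}. No result of \cite{MR} is assumed.

In \S2 we construct $\Psi$ and bound areas from below. In \S3 we prove compactness for the perturbed problem, and in \S4 we establish the Morse inequality. The topology is computed in \S5, and the theorems are proved in \S6.

\section{Comparison estimates}

The following construction is modelled on the gradient exponential map of Perelman and Petrunin \cite{Pe}, which is a $1$-Lipschitz map defined on a hemisphere. Related flows on spaces with convex boundary appear in \cite{Ge}.

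\begin{proposition}\label{P:short}
If $K\ge1$ and the injectivity radius at some $p\in M$ exceeds $\pi/2$, there is a $1$-Lipschitz map $\Psi:S^n\to M$ of degree one.
\end{proposition}

\begin{proof}
Regard $S^n$ as the unit sphere in $T_pM\oplus\R$, and let $\theta,\eta$ denote unit vectors in $T_pM$. On the lower hemisphere put
\[
\Psi(\theta\sin r,-\cos r)=\exp_p(r\theta),\qquad0\le r\le\pi/2 .
\]
This is $1$-Lipschitz by Toponogov's theorem \cite{CE}.

Let $h=-\cos d(p,\cdot)$. Suppose a minimal geodesic from $x$ to $y$ has length $\ell$ and unit initial vector $w$. Toponogov's theorem and the first variation formula give
\begin{equation}\label{E:top}
h(y)\le h(x)\cos\ell+d_xh(w)\sin\ell ,
\end{equation}
where $d_xh$ is the one-sided derivative. The function $h$ is semiconcave. By \cite[\S\S1.3, 2.1]{Pe}, it has at each point a gradient $\nabla h$ with $\langle\nabla h,w\rangle\ge d_xh(w)$ for all $w$. Moreover, each point is the origin of a Lipschitz curve $[0,\infty)\to M$ with right derivative $\nabla h$, along which $h$ is nondecreasing.

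For small $a>0$, the curve $\gamma_\theta(a)=\exp_p((\frac\pi2+\arctan a)\theta)$ solves
\[
\gamma_\theta'(a)=\frac a{1+a^2}\,\frac{\nabla h}h .
\]
Continue it as a solution for all $a>0$ by reparametrizing a gradient curve. It remains in $\{h>0\}$. On the upper hemisphere, less the pole, put
\[
\Psi\bigl((\theta,a)/\sqrt{1+a^2}\,\bigr)=\gamma_\theta(a).
\]

Fix $a,b>0$. For $0<t\le1$ write $x=\gamma_\theta(ta)$, $y=\gamma_\eta(tb)$, $\ell=d(x,y)$ and $\rho=h(y)/h(x)$. Put $A=\sqrt{1+t^2a^2}$ and $B=\sqrt{1+t^2b^2}$. The first variation inequality, with \eqref{E:top} applied at both ends of a minimal geodesic, gives for almost every $t$
\[
(\cos\ell)'\ge\frac{ta^2}{A^2}(\rho-\cos\ell)+\frac{tb^2}{B^2}(\rho^{-1}-\cos\ell).
\]
Since $A'/A=ta^2/A^2$ and $B'/B=tb^2/B^2$, it follows that
\[
(AB\cos\ell)'\ge t\Bigl(a^2\frac{B\rho}A+b^2\frac A{B\rho}\Bigr)\ge2tab .
\]
At $t=0$ we have $\cos\ell\ge\langle\theta,\eta\rangle$, so integration yields
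\[
\cos d(\gamma_\theta(a),\gamma_\eta(b))\ge\frac{\langle\theta,\eta\rangle+ab}{\sqrt{1+a^2}\sqrt{1+b^2}} .
\]
The right side is the cosine of the distance between the corresponding points of $S^n$. Thus $\Psi$ extends over the pole and is $1$-Lipschitz on each hemisphere, hence on $S^n$. The point $p$ has exactly one preimage, near which $\Psi$ is a diffeomorphism, so the degree is one.
\end{proof}

The lower bound for area is a form of the classical monotonicity formula; compare \cite{LY}.

\begin{proposition}\label{P:area}
Suppose $K\le1$ and the injectivity radius of $M$ is at least $\pi$. Then every minimal two-sphere has area at least $4\pi$, and one of area less than $8\pi$ is an imbedding.
\end{proposition}

\begin{proof}
We show that $E(f)\ge4\pi k$ whenever a point $q$ has $k$ preimages, counted with multiplicity. Enlarging the metric by a factor arbitrarily close to one, we may assume that the injectivity radius exceeds $\pi$. Let $r=d(q,\cdot)$. Put $\phi=\log\sin(r/2)$ where $r\le\pi$, and $\phi=0$ elsewhere. Then $\phi$ is locally $C^{1,1}$ away from $q$.

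For $0<r<\pi$ we have $\operatorname{Hess}r\ge\cot r\,(g-dr^2)$. Suppose the projection of $\nabla r$ to a two-plane has squared length $s\le1$. The trace of $\operatorname{Hess}\phi$ on that plane is then at least
\[
\frac{-s+(2-s)\cos r}{4\sin^2(r/2)}\ge\frac{\cos r-1}{4\sin^2(r/2)}=-\frac12 .
\]
As $f$ is conformal and harmonic, $\Delta(\phi\circ f)\ge-\frac14|df|^2$ almost everywhere. At a preimage of multiplicity $j$, the standard expansion in normal coordinates has leading term $\operatorname{Re}(vz^j)$ with $v\ne0$ isotropic. The flux of $\phi\circ f$ out of a small disk there therefore tends to $2\pi j$. Integrating over the complement of these disks gives $-2\pi k\ge-\frac12E(f)$.
\end{proof}

\section{Perturbed energy and bubbling}

For $\alpha>1$ let
\[
\M=W^{1,2\alpha}(S^2,M),\qquad E_\alpha(f)=\frac12\int_{S^2}\bigl[(1+|df|^2)^\alpha-1\bigr]dA\ \ge E(f).
\]
The group $G=O(3)$ acts continuously on $\M$ by isometries and preserves $E_\alpha$. We use the following results of Sacks and Uhlenbeck \cite[\S\S2--4]{SU}, valid for $\alpha$ near one.
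\begin{enumerate}
\item[(S1)] $E_\alpha$ is $C^2$ and satisfies the Palais--Smale condition on the complete Finsler manifold $\M$. Its critical points are smooth.
\item[(S2)] Nonconstant critical points have energy bounded below by a positive constant independent of $\alpha$.
\item[(S3)] Let $\alpha_m\to1$, and let $f_m$ be critical for $E_{\alpha_m}$ with $E_{\alpha_m}(f_m)$ bounded. After passing to a subsequence, there are a finite set $S$ and a harmonic map $f_\infty:S^2\to M$ with $f_m\to f_\infty$ in $C^1_{loc}(S^2\setminus S)$. For each $x\in S$ there are $x_m\to x$ and $r_m\to0$ such that the maps $u_m(z)=f_m(x_m+r_mz)$ converge in $C^1_{loc}(\mathbb C)$ to a map which extends to a minimal two-sphere, called a \emph{bubble}.
\end{enumerate}

We first examine $E_\alpha$ along the orbits of $\mathcal G$. Let $g_0$ be the metric of $S^2$. For $y\in\R^3$ put $\ell_y(x)=\sqrt{1+|y|^2}+y\cdot x$, and let $T_y$ be the conformal dilation with axis $y$ that is an isometry from $g_0$ to $\ell_y^{-2}g_0$. The map $(y,g)\mapsto T_y\circ g$ is a diffeomorphism $\R^3\times G\to\mathcal G$. A change of variables gives
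\begin{equation}\label{E:conf}
E_\alpha(f\circ T_y)=\frac12\int\bigl[(1+\ell_y^2|df|^2)^\alpha-1\bigr]\ell_y^{-2}\,dA=E(f)+(\alpha-1)R_\alpha(f,y),
\end{equation}
where
\[
R_\alpha(f,y)=\frac12\int|df|^2\,k_\alpha(\ell_y^2|df|^2)\,dA,\qquad k_\alpha(t)=\frac{(1+t)^\alpha-1-t}{(\alpha-1)t}.
\]
The function $k_\alpha(t)$ extends smoothly to $\alpha\ge1$, $t\ge0$. For $t>0$,
\begin{equation}\label{E:k}
t\,k_\alpha'(t)=\alpha\int_0^1st(1+st)^{\alpha-2}\,ds
\end{equation}
is positive and increasing in both $t$ and $\alpha$. Call $f$ \emph{$\alpha$-balanced} if
\[
\partial_yR_\alpha(f,0)=\int x\,|df|^4k_\alpha'(|df|^2)\,dA=0 .
\]
By \eqref{E:conf}, critical points of $E_\alpha$ are $\alpha$-balanced.

\begin{lemma}\label{L:convex}
Let $f$ be a nonconstant $1$-balanced $C^1$ map. Then $\partial_y^2R_1(f,0)$ is positive definite. If $T\in\mathcal G$ and $f\circ T$ is also $1$-balanced, then $T\in G$.
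\end{lemma}

\begin{proof}
Along $y=e\sinh s$, with $|e|=1$, the function $b=\log\ell_y(x)$ satisfies $b''=1-(b')^2>0$ for $x\ne\pm e$. By \eqref{E:k}, $k_1(te^{2b})$ is increasing and convex in $b$. Hence $s\mapsto R_1(f,e\sinh s)$ has positive second derivative. This proves the first claim and shows that $y=0$ is the only critical point of $R_1(f,\cdot)$. Since $R_1(f,y)=R_1(f\circ T_y,0)$ and $R_1(\cdot,0)$ is $G$-invariant, $f\circ T_y\circ g$ is $1$-balanced only when $y$ is such a critical point.
\end{proof}

\begin{lemma}\label{L:compact}
Assume condition (a) of Theorem~\ref{T:count}. Let $\alpha_m\to1$, and let $f_m$ be nonconstant critical points of $E_{\alpha_m}$ with $E_{\alpha_m}(f_m)\le c$ and index at most $\lambda$. Then a subsequence converges in $C^1$ to a $1$-balanced minimal two-sphere of area at most $c$ and index at most $\lambda$.
\end{lemma}

\begin{proof}
Apply (S3). The \emph{limit spheres} are one bubble for each point of $S$, together with $f_\infty$ if it is nonconstant. Compact subsets of their domains $\mathbb C$ and $S^2\setminus S$ correspond to disjoint regions of $S^2$ for large $m$. So their total area is at most $c$.

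Their total index is at most $\lambda$. Indeed, by logarithmic cutoff, the index of each is attained on a space of fields supported in such a compact set. Transfer these fields to $f_m$ by orthogonal projection. In the rescaled coordinates, with $\alpha=\alpha_m$, the quantity $r_m^{2\alpha-2}d^2E_\alpha(f_m)(V,V)$ equals
\[
\alpha\int(r_m^2+|du_m|^2)^{\alpha-1}\Bigl[|\nabla V|^2-\mathcal K(V,V)+2(\alpha-1)\frac{\langle du_m,\nabla V\rangle^2}{r_m^2+|du_m|^2}\Bigr]dA ,
\]
where $\mathcal K$ is the curvature term in the second variation of $E$. For $f_\infty$, take $r_m=1$ and $u_m=f_m$. The weight is bounded and tends to one away from the branch points of the limit. The expression therefore converges to the second variation of the limit sphere, which proves the claim.

By (a) there is at most one limit sphere. If $S\ne\emptyset$, it follows that $S=\{x_0\}$ and $f_\infty$ is constant. Consider the measures $\mu_m=|df_m|^4k'_{\alpha_m}(|df_m|^2)\,dA$. Their mass outside the cap $\{x\cdot x_0>1/2\}$ tends to zero. By \eqref{E:k}, their density is at least $k_1'(1)|df_m|^2$ where $|df_m|\ge1$, so the bubble keeps their mass inside the cap bounded away from zero. Hence $\int x\cdot x_0\,d\mu_m>0$ for large $m$, although $f_m$ is $\alpha_m$-balanced.

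Thus $S=\emptyset$ and $f_m\to f_\infty$ in $C^1$. The limit is $1$-balanced, and it is nonconstant by (S2).
\end{proof}

\section{Local Morse theory on Banach manifolds}

We use a variant of the critical groups described in \cite{Ch}; for Morse theory in Banach spaces see also \cite{Uh}. Given a function $F$ and a set $U$, write $U^t=U\cap\{F<t\}$. For a compact set $Q$ of critical points at level $t$, define
\[
C^k(Q)=\varinjlim H^k(U,U^t),
\]
the limit being taken over open neighborhoods $U$ of $Q$. When $F=E_\alpha$ and $Q$ is invariant, define $C_G^k(Q)$ in the same way, using invariant neighborhoods and Borel equivariant cohomology.

\begin{lemma}\label{L:local}
Let $F$ be $C^2$ near a critical point $z$ in a Banach space $X_-\oplus X_+$. Suppose that $F(z)=t$, that $\dim X_-=\mu<\infty$, and that $d^2F(z)$ is negative definite on $X_-$.
\begin{enumerate}
\item If $Q$ is a compact set of critical points at level $t$ sufficiently near $z$, then $C^k(Q)=0$ for $k<\mu$.
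\item If $F(z+w)>t$ for all small nonzero $w\in X_+$, then $z$ is isolated among the critical points at level $t$. Moreover $C^k(\{z\})=0$ for $k\ne\mu$, and $\dim C^\mu(\{z\})\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $z$, the function $F$ is strictly concave on each slice parallel to $X_-$. By the implicit function theorem, the maxima on the slices form a continuous graph over $X_+$, which contains all nearby critical points. Translate each slice to obtain coordinates $(v,w)$ centered at $z$ in which this graph is $\{v=0\}$.

Then $Q$ has arbitrarily small neighborhoods $U=B\times O$, where $B=\{|v|<r\}$ and $F<t$ on $\{|v|=r/2\}\times O$. Let $O'=\{w\in O:F(0,w)<t\}$. The set $U^t$ is the union of the open sets $B\times O'$ and $U^t\cap\{v\ne0\}$. By concavity, the latter deformation retracts radially onto $\{|v|=r/2\}\times O$, as does $(B\setminus0)\times O$. The Mayer--Vietoris sequence and the K\"unneth formula now give
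\[
H^k(U,U^t)\cong H^k\bigl((B,B\setminus0)\times(O,O')\bigr)\cong H^{k-\mu}(O,O').
\]
This proves part 1. In part 2, $F(0,w)>t$ for small $w\ne0$. So $z$ is isolated at its level, $O'$ is empty, and $O$ may be taken to be a ball.
\end{proof}

\begin{lemma}\label{L:high}
Let $Q$ be a compact invariant set of critical points of $E_\alpha$ at level $t$, all of index greater than $\lambda$. Then $C^\lambda_G(Q)=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:local}, $Q$ is a finite union of compact sets such that $C^k$ vanishes on all their compact subsets for $k\le\lambda$. Direct limits preserve exactness, so there are Mayer--Vietoris sequences
\[
C^{k-1}(Q'\cap Q'')\to C^k(Q'\cup Q'')\to C^k(Q')\oplus C^k(Q'').
\]
By induction, $C^k(Q)=0$ for $k\le\lambda$. Since $BG$ has finite skeleta, the Serre spectral sequences of the Borel constructions have as direct limit a spectral sequence $H^i(BG;C^j(Q))\Rightarrow C_G^{i+j}(Q)$. The lemma follows.
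\end{proof}

\begin{lemma}\label{L:simple}
Let $f$ be a $1$-balanced simple minimal two-sphere of index $\mu$ for a bumpy metric. There is a $C^1$ neighborhood $\mathcal N$ of $f$ such that, for $\alpha>1$ near one, at most one $G$-orbit of critical points of $E_\alpha$ meets $\mathcal N$. Such an orbit $Q$ is isolated among the critical points at its level. It satisfies $C_G^k(Q)=0$ for $k\ne\mu$ and $\dim C_G^\mu(Q)\le1$.
\end{lemma}

\begin{proof}
\emph{Coordinates.} The stabilizer of $f$ in $\mathcal G$ is trivial. Indeed, it acts freely on $S^2$ because $f$ is an immersion, so a nontrivial element would be an anticonformal involution with quotient a projective plane.

Let $Z$ be the null space of $d^2E(f)$, and let $\mathcal S$ be its $L^2$-orthogonal complement in the $W^{1,2\alpha}$ sections of $f^*TM$. Maps uniformly close to $f$ have the form $f_V=f+V+\nu(V)$, where $V$ is tangent to $M$ along $f$ and $\nu(V)=O(|V|^2)$ is normal. The condition $V\in\mathcal S$ says that $\int\langle f_V-f,\zeta\rangle\,dA=0$ for all $\zeta\in Z$.

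A change of variables shows that $\int\langle h\circ T^{-1}-f,\zeta\rangle\,dA$ is smooth in $(h,T)\in C^0(S^2,\R^N)\times\mathcal G$. As $Z$ is the tangent space to the orbit, these functions have invertible $T$-derivative at $(f,\mathrm{id})$. The implicit function theorem and the triviality of the stabilizer show that
\[
(V,y,g)\longmapsto f_V\circ T_y\circ g,\qquad V\in\mathcal S,\quad y\in\R^3,\quad g\in G,
\]
is an equivariant homeomorphism onto a neighborhood of $fG$ in $\M$, provided $\|V\|_{C^0}$ and $|y|$ are below a bound independent of $\alpha$. Maps $C^1$-close to $f$ have small $\|V\|_{C^1}$ and $|y|$. It thus suffices to study, without any group action, the $C^2$ function
\[
F(V,y)=E(f_V)+(\alpha-1)R_\alpha(f_V,y).
\]

Split $\mathcal S=X_-\oplus\mathcal S_+$ into the negative and positive spectral subspaces of the Jacobi operator, and put $X_+=\mathcal S_+\times\R^3$. Write $\|\cdot\|$ for the $W^{1,2}$ norm and $\II$ for the second fundamental form of $M$. For some $\kappa>0$,
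\begin{equation}\label{E:second}
d^2E(f)(W,W)=\int|dW|^2-\langle\Delta f,\II(W,W)\rangle\,dA\ge\kappa\|W\|^2,\qquad W\in\mathcal S_+ .
\end{equation}
The space $X_-$ consists of smooth fields and has dimension $\mu$. So $d^2F$ is negative definite on $X_-$ wherever $\|V\|_{C^1}$, $|y|$ and $\alpha-1$ are small.

\emph{Critical points minimize along $X_+$.} Let $z=(V_0,y_0)$ correspond to a critical point of $E_\alpha$, and let $W\in\mathcal S_+$. Assume that $\|V_0\|_{C^1}$, $\|W\|_{C^0}$, $|y_0|$, $|y|$ and $\alpha-1$ are less than $\varepsilon$. Let $o(1)$ denote quantities tending uniformly to zero with $\varepsilon$. Put
\[
h=f_{V_0},\qquad h+w=f_{V_0+W},\qquad a_y=\alpha(1+\ell_y^2|dh|^2)^{\alpha-1}.
\]
Since $\nu$ vanishes to second order, $\|w-W\|=o(1)\|W\|$. The integrand in \eqref{E:conf}, minus $\frac12|df|^2$, is convex in $df$. Therefore
\[
F(V_0+W,y)\ge F(V_0,y)+\int a_y\langle dh,dw\rangle\,dA+\frac12\int|dw|^2\,dA .
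\]
As $\partial_yF(z)=0$, Lemma~\ref{L:convex} and continuity give a fixed $\kappa'>0$ with
\[
F(V_0,y)\ge F(z)+(\alpha-1)\kappa'|y-y_0|^2 .
\]
Also $|a_y-a_{y_0}|\le C(\alpha-1)|y-y_0|$. By the Euler--Lagrange equation, $\operatorname{div}(a_{y_0}dh)=a_{y_0}\II(dh,dh)$ is normal to $M$ at $h$ and equals $\Delta f+o(1)$. The component of the chord $w$ normal to $M$ at $h$ is $\frac12\II(W,W)+o(1)|W|^2$. Hence
\[
\int a_{y_0}\langle dh,dw\rangle\,dA=-\frac12\int\langle\Delta f,\II(W,W)\rangle\,dA+o(1)\|W\|^2 .
\]
Combining these estimates with \eqref{E:second} gives
\[
F(V_0+W,y)-F(z)\ge\Bigl(\frac\kappa2-o(1)\Bigr)\|W\|^2+(\alpha-1)\bigl(\kappa'|y-y_0|^2-C|y-y_0|\,\|W\|\bigr).
\]
For small $\varepsilon$ this is positive unless $(W,y)=(0,y_0)$.

\emph{Conclusion.} Take $\mathcal N$ small, and let $z,z'$ correspond to critical points in $\mathcal N$. Write $z'-z=w_-+w_+$ with $w_\pm\in X_\pm$. Minimality along $X_+$ and concavity along $X_-$ give
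\[
F(z)\le F(z+w_+)=F(z'-w_-)\le F(z'),
\]
with equality throughout only if $z=z'$. Exchanging $z$ and $z'$ proves uniqueness. Since $C_G^k(Q)=C^k(\{z\})$, the remaining claims follow from part 2 of Lemma~\ref{L:local}.
\end{proof}

Let $M_0\subset\M$ be the set of constant maps, and let $Q_t$ be the compact set of all critical points of $E_\alpha$ at level $t$.

\begin{lemma}\label{L:morse}
If a finite-dimensional subspace $P\subset H_G^\lambda(\M,M_0)$ restricts injectively to $H^\lambda_G(\M^c,M_0)$, then
\[
\dim P\le\sum_{0<t<c}\dim C_G^\lambda(Q_t).
\]
\end{lemma}

\begin{proof}
Let $P_t$ be the kernel of the restriction $P\to H_G^\lambda(\M^t,M_0)$. These spaces decrease with $t$, and $P_c=0$. For small $t$, Morrey's inequality shows that each $f\in\M^t$ is uniformly close to its mean $\bar f\in\R^N$. Projecting $(1-s)f+s\bar f$ to $M$ deforms $\M^t$ equivariantly into $M_0$ and fixes $M_0$, so $P_t=P$. Since cycles have compact support, $P_t=\bigcap_{s<t}P_s$. With $P_{t+}=\bigcup_{s>t}P_s$, we conclude that
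\[
\dim P=\sum_{0<t<c}\dim P_t/P_{t+} .
\]

Let $U$ be an invariant open neighborhood of $Q_t$. By the deformation lemma \cite[Chapter II, \S3]{St}, there is an $\varepsilon>0$ such that $\M^{t+\varepsilon}$ deforms into $\M^t\cup U$, with $M_0$ fixed. The deformation is equivariant if the pseudogradient field is averaged over $G$. So an element of $P$ that vanishes on $\M^t\cup U$ lies in $P_{t+}$. Excision gives the exact sequence
\[
H_G^\lambda(U,U^t)\to H_G^\lambda(\M^t\cup U,M_0)\to H_G^\lambda(\M^t,M_0).
\]
In the direct limit over $U$, the space $P_t$ maps into the image of $C_G^\lambda(Q_t)$, with kernel contained in $P_{t+}$. Hence $\dim P_t/P_{t+}\le\dim C_G^\lambda(Q_t)$.
\end{proof}

\section{Equivariant cohomology of the mapping space}

Let $D$ be the set of pairs $(J,v)$, where $J:\R^3\to\R^{n+1}$ is a linear isometric injection, $v\perp J\R^3$ and $|v|\le1$. The group $G$ acts freely on $D$ by composition with $J$, and $D/G$ is an $(n-2)$-disk bundle over $G_3(\R^{n+1})$. Given a smooth map $\Psi:S^n\to M$, define the equivariant map
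\[
\Phi:(D,\partial D)\to(\M,M_0),\qquad\Phi(J,v)(x)=\Psi\bigl(\sqrt{1-|v|^2}\,Jx+v\bigr).
\]

\begin{proposition}\label{P:top}
If $\Psi$ has degree one, then for every $\lambda$ the map
\[
\Phi^*:H_G^\lambda(\M,M_0)\to H_G^\lambda(D,\partial D)\cong H^{\lambda-n+2}(G_3(\R^{n+1}))
\]
is onto. Its target has dimension $p_3(\lambda-n+2)$.
\end{proposition}

\begin{proof}
The isomorphism is that of Thom. The ring $H^*(G_3(\R^{n+1}))$ has a basis indexed by the Schubert cells and is a quotient of $H^*(BG)=\mathbb Z_2[w_1,w_2,w_3]$; see \cite[\S\S6--7]{MS}. As $\Phi^*$ is $H^*(BG)$-linear, it is enough to find a class $u$ for which $\Phi^*u$ is the Thom class.

Let $G$ act on $\M\times B^3$ by $(f,x)g=(f\circ g,g^{-1}x)$. Evaluation defines an invariant map
\[
\mathrm{ev}:Y=(\M\times S^2)\cup(M_0\times B^3)\longrightarrow M,
\]
constant maps being extended over $B^3$ as constants. Let $\omega$ generate $H^n(M)$. Using the Thom isomorphism for the factor $B^3$, put
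\[
u=\delta\,\mathrm{ev}^*\omega\in H_G^{n+1}(\M\times B^3,Y)\cong H_G^{n-2}(\M,M_0).
\]
By naturality, the value of $\Phi^*u$ on a fiber $D^{n-2}$ is the degree of the composition of $\Psi$ with
\[
\partial(D^{n-2}\times B^3)\to S^n,\qquad(v,x)\mapsto\sqrt{1-|v|^2}\,Jx+v .
\]
This last map sends $\operatorname{int}D^{n-2}\times S^2$ homeomorphically onto the complement of a great $S^{n-3}$, and the rest of its domain into that $S^{n-3}$. It therefore has degree one. So $\Phi^*u$ is nonzero on each fiber, which characterizes the Thom class.
\end{proof}

\section{Existence of minimal two-spheres}

\begin{proof}[Proof of the Counting Theorem]
Let $\mathcal L$ be the set of all limits arising in Lemma~\ref{L:compact}. It is $G$-invariant, and a diagonal argument shows that it is compact in $C^1$. By (b), its elements are simple. Choose $f_1,\dots,f_q\in\mathcal L$ on distinct $G$-orbits so that the sets $\mathcal N_iG$ cover $\mathcal L$, where $\mathcal N_i$ is the neighborhood of $f_i$ given by Lemma~\ref{L:simple}. The $f_i$ are $1$-balanced, so they are geometrically distinct by Lemma~\ref{L:convex}. Let $n_\lambda$ be the number of them that have index $\lambda$.

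Fix $\alpha>1$ sufficiently near one. By Lemma~\ref{L:compact}, every nonconstant critical point with $E_\alpha\le c$ and index at most $\lambda$ lies in some $\mathcal N_iG$. Each $\mathcal N_iG$ contains at most one critical orbit, which is isolated at its level. For $0<t<c$, the set $Q_t$ is thus the disjoint union of some of these orbits and a compact invariant set of points of index greater than $\lambda$. Lemmas~\ref{L:high} and~\ref{L:simple} give
\[
\sum_{0<t<c}\dim C_G^\lambda(Q_t)\le n_\lambda .
\]

On $\Phi(D)$ we have $E_\alpha\le2\pi[(1+2L^2)^\alpha-1]$, which is less than $c$ for $\alpha$ near one. So $\Phi(D)\subset\M^c$. By Proposition~\ref{P:top}, there is a subspace $P\subset H_G^\lambda(\M,M_0)$ of dimension $p_3(\lambda-n+2)$ on which $\Phi^*$ is injective. Lemma~\ref{L:morse} now yields $p_3(\lambda-n+2)\le n_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:global}]
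By Klingenberg's theorem \cite[Chapter 5]{CE}, a compact simply connected manifold with $1/4<K\le1$ has injectivity radius at least $\pi$. Let $\delta=\min K>1/2$. The metric multiplied by $\delta$ satisfies the hypotheses of Proposition~\ref{P:short}. So for the original metric there is a $\delta^{-1/2}$-Lipschitz map $S^n\to M$ of degree one. Mollifying it and projecting back to $M$, we obtain a smooth $L$-Lipschitz map of degree one with $L^2<2$.

Choose $c$ with $4\pi L^2<c<8\pi$. By Proposition~\ref{P:area}, conditions (a) and (b) hold for every $\lambda$, and the spheres provided by the Counting Theorem are imbedded. Finally, $\sum_kp_3(k)=\binom{n+1}3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pointwise}]
Take $\Psi$ to be the identity and $c$ large. Condition (b) holds by hypothesis. As $\lambda<2(n-2)$, condition (a) follows once we know that every minimal two-sphere $f$ has index at least $n-2$. This bound appears in \cite[Theorem 5.1]{MR}; here is a short proof.

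By \cite{MM}, the bundle $\mathbf E=f^*TM\otimes\mathbb C$ has a holomorphic structure for which the bilinear form and the isotropic section $f_z$ are holomorphic, and
\[
d^2E(f)(V,\bar V)=4\int\bigl(|\nabla_{\bar z}V|^2-\langle\mathcal R(V\wedge f_z),\bar V\wedge f_{\bar z}\rangle\bigr)\,dx\,dy .
\]
Let $\mathbf L$ be the line subbundle generated by $f_z$, of degree $d\ge2$. Then $\mathbf L\subset\mathbf L^\perp$ and $\mathbf E/\mathbf L^\perp\cong\mathbf L^*$, so $\mathbf L^\perp$ has rank $n-1$ and degree $d$. By the Riemann--Roch theorem,
\[
\dim H^0(\mathbf L^\perp)\ge d+n-1,\qquad\dim H^0(\mathbf L)=d+1 .
\]
If $V\in H^0(\mathbf L^\perp)\setminus H^0(\mathbf L)$, then $f_z$ and $V$ span a half-isotropic plane at all but finitely many points. Hence $d^2E(f)$ is negative definite on any complement of $H^0(\mathbf L)$ in $H^0(\mathbf L^\perp)$.
\end{proof}

We close by explaining what remains open under \eqref{E:pinch}.

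\begin{remark}\label{R:ellipsoid}
Condition \eqref{E:pinch} permits multiple covers of index $n-2$. Consider the ellipsoid
\[
x_1^2+x_2^2+x_3^2+a^{-2}(x_4^2+\dots+x_{n+1}^2)=1,\qquad8/3<a^2<3 .
\]
At each point the ratio of any two principal curvatures is at most $a^2$. Let $m$ be the mean of the scalar second fundamental form on $\hat\sigma$. The curvature $K(\sigma)$ is the determinant of the Hermitian extension of this form on $\sigma$, whose two eigenvalues are at least $m$ and $a^{-2}m$ respectively. Thus $K(\sigma)\ge a^{-2}m^2\ge a^{-2}K(\hat\sigma)$, and \eqref{E:pinch} holds.

Now cover the totally geodesic unit sphere $x_4=\dots=x_{n+1}=0$ by $z\mapsto z^2$. Tangential variations contribute no index. In each of the $n-2$ normal directions the Jacobi operator is $-\Delta-2a^{-2}$, taken in the pulled-back metric. Separation of variables gives the eigenvalues $0,\frac34,2,\dots$ for $-\Delta$, and $2a^{-2}<\frac34$. So the cover has index $n-2$. The underlying sphere is nondegenerate, and the null space at the cover is tangent to the family of double covers. The example therefore persists for nearby bumpy metrics.
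\end{remark}

\begin{remark}\label{R:gap}
In \cite[\S10]{MR}, multiple covers are discarded by passing to the subcomplex of a Morse--Witten complex on which $H^*(BO(3))$ acts trivially. The cohomology of that subcomplex is identified with $H_G^k(\M,M_0)$ for $k\le2n-6$, and the action on these groups is asserted to be trivial after Theorem 8.3 there. However, the class $u$ of Proposition~\ref{P:top} has degree $n-2\le2n-6$, and $\Phi^*(w_1u)\ne0$. So the action is not trivial.

Nor does equivariant topology alone determine the number of free critical orbits. The function $x^3/3-xy^2-sx$ is invariant under $y\mapsto-y$. For $s<0$ its critical set is one free orbit of index one. For $s>0$ it consists of two fixed points, again of index one. It seems that a proof under \eqref{E:pinch} alone would have to exclude exchanges of this kind by a geometric argument. In Theorem~\ref{T:global} they are excluded by the bound $c<8\pi$.
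\end{remark}

\end{document}
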